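# Bertini links are bridges: a short proof of the Lamy–Zimmermann theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamy and Zimmermann proved that the plane Cremona group over a perfect field with a Galois extension of degree 8 is a non-trivial amalgam, and that Bertini involutions split off as free factors. Their proof determines generating relations between all Sarkisov links. We give a short proof that uses no description of relations. The sign of a single intersection number shows that each Bertini link disconnects the graph of Sarkisov links.

## 1. Introduction

Throughout, $k$ is a perfect field, $G=\operatorname{Bir}_k(\mathbb P^2)$ and $A=\operatorname{PGL}_3(k)$. Varieties and maps are defined over $k$ unless stated otherwise. Curves on surfaces are integral, and $\rho$ is the Picard number over $k$.

### Definitions

We use the definitions of [LZ].

A *model* is a smooth projective surface with a birational map to $\mathbb P^2$, up to isomorphisms compatible with these maps. We write $Y\ge X$ if the induced map $Y\dashrightarrow X$ is a morphism. The group $G$ acts on models by composition. The stabilizer of $P=(\mathbb P^2,\mathrm{id})$ is $A$.

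A *rank $r$ fibration* $X/B$ is a model $X$ with a morphism $\pi\colon X\to B$ such that:

- $B$ is a point or $\mathbb P^1$, and $\pi_*\mathcal O_X=\mathcal O_B$;
- $\rho(X)-\rho(B)=r$;
- $K_X\cdot C<0$ for every curve $C$ in a fibre.

Fibrations are taken up to isomorphism of the base. We say that $T/W$ *dominates* $X/B$ if $T\ge X$ and $T\to W$ factors as $T\to X\to B\to W$.

The *Sarkisov graph* $\Gamma$ has the rank 1 fibrations as vertices. Two distinct vertices are joined by an edge, a *Sarkisov link*, if some rank 2 fibration dominates both. We call the vertices $gP$, for $g\in G$, *planes*. An element $g\in G$ is an *elementary generator* if some path from $P$ to $gP$ has no plane as an interior vertex.

A closed point $p\in\mathbb P^2$ of degree 8 is *general* if its blow-up is a del Pezzo surface. Equivalently, over $\bar k$, no line contains three of its eight geometric points, no conic contains six, and no cubic contains all eight and is singular at one of them. Such a point is the base locus of a *Bertini involution* $b_p\in G$, and $ab_pa^{-1}=b_{a(p)}$ for $a\in A$.

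Choose one general point in each $A$-orbit, and let $\mathcal B$ be the set of the corresponding involutions. Put

$$G_b=\langle A,b\rangle\quad(b\in\mathcal B),\qquad G_{\mathcal B}=\langle A,\mathcal B\rangle .$$

Let $G_e$ be generated by $A$ and the elementary generators that lie outside $\bigcup_{b\in\mathcal B}AbA$.

### The theorem

The following comprises Theorem A, Corollary B and Theorem C of [LZ].

**Theorem.** *Let $k$ be a perfect field with a Galois extension of degree 8. Then $\mathcal B\neq\emptyset$, and the following hold.*

1. *$G=G_e * \big(\mathop{\ast}_{b\in\mathcal B}\langle b\rangle\big)$, and $G_b=A*\langle b\rangle\simeq A*\mathbb Z/2$ for every $b\in\mathcal B$.*
2. *The groups $G_i$, $i\in\mathcal B\cup\{e\}$, strictly contain $A$ and intersect pairwise in $A$. The group $G$ is their amalgamated product over $A$, and it acts faithfully on the Bass–Serre tree.*
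3. *$G_{\mathcal B}\cap G_e=A$ and $G=G_{\mathcal B}*_AG_e$. The action on this Bass–Serre tree is also faithful.*
4. *There is a surjection $G\to\mathop{\ast}_{\mathcal B}\mathbb Z/2$ that sends each $b$ to the corresponding generator and whose kernel is the normal closure of $G_e$. The abelianization of $G$ contains $\bigoplus_{\mathcal B}\mathbb Z/2$.*

### Previous work

The connectedness of $\Gamma$ is due to Iskovskikh [Is] and Corti [Co]. A presentation of $G$ by a long list of relations was obtained in [IKT].

Lamy and Zimmermann build a square complex from the fibrations of rank at most 3 and prove that it is simply connected. For this they adapt the work of Hacon–McKernan [HM] and Kaloghiros [Ka]. They run the minimal model program with scaling, decompose a cone of adjoint divisors into polyhedral chambers, identify the boundary faces of codimension at most 3, and study the dual complex. The theorem then follows because Bertini links lie in no square.

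Bernasconi, Fanelli, Schneider and Zimmermann [BFSZ] extended the quotient construction to arbitrary fields, again through relations between links. Schneider [Sc] gave an elementary treatment of the relations involving conic bundle links centred at large orbits. Her homomorphisms kill all Bertini involutions, so they do not give this theorem. The proof in [LZ] is the simplest that I know of. (I have not compared with the current draft of the book [La].)

### What is new

The new ingredient is the proof of Proposition 2. It shows directly that a Bertini link is a *bridge* of $\Gamma$, that is, an edge lying on no cycle. This replaces the simple connectedness theorem and everything used to prove it. No rank 3 fibration, chamber decomposition or classification of links appears.

The argument rests on a form of the classical Noether–Fano inequality (Lemma 1). The same lemma gives the connectedness of $\Gamma$ by the untwisting method of [Is, Co]. We include that proof, so no part of the Sarkisov program is assumed.

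We also show that $\mathcal B\ne\emptyset$ by one argument for finite and infinite fields. The separate estimates for $|\mathcal B|$ in [LZ] are not part of the theorem, and we do not treat them.

## 2. Standard facts on surfaces

We use Riemann–Roch, Nakai's criterion, the Hodge index theorem and the three facts below.

**(F1) Blow-ups** [Li, §9.2]. Any two models are dominated by a third. If $Z\ge X$, then $Z\to X$ is a sequence of blow-ups of closed points. If $Z\to Z'$ is the blow-up of a closed point and $Z\to X$ contracts its exceptional curve, then $Z'\ge X$.

Let $N^1(X)$ be the space of real divisor classes up to numerical equivalence. Following Manin [Ma], we identify a class with its pull-backs to higher models. Classes on different models can then be added and intersected, and $G$ acts on them preserving intersection numbers. We write $\ell$ for the class of a line on $P$.

Let $D$ be a class on some $Z\ge X$, and let $D_X$ be its push-forward to $X$. Then $D_X\cdot H=D\cdot H$ for all $H\in N^1(X)$. Let $q$ run over the points blown up by $Z\to X$, including the infinitely near ones. Write $d_q$ for the degree of $q$ and $E_q$ for the total transform of its exceptional curve. The *multiplicities $m_q$ of $D$ over $X$* are defined by $D=D_X-\sum m_qE_q$. Passing to a higher $Z$ only adds zero multiplicities.

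The $E_q$ are orthogonal to each other and to $N^1(X)$. Also $E_q^2=-d_q$ and $K_Z=K_X+\sum E_q$. Hence, for every real $\mu$,

$$D^2=D_X^2-\sum d_qm_q^2, \tag{1}$$

$$D+\mu K_Z=(D_X+\mu K_X)+\sum(\mu-m_q)E_q. \tag{2}$$

Suppose $D$ is nef. Then $D^2\ge0$, the class $D_X$ is nef, and $m_q\ge0$. If $q'$ lies over $q$, then $m_{q'}\le m_q$, because $E_q-E_{q'}$ is effective and $d_{q'}\ge d_q$. If $D\neq0$, then $D\cdot\ell>0$ by the Hodge index theorem.

If $X/\mathrm{pt}$ is a rank $r$ fibration, then $X$ is del Pezzo, so $1\le K_X^2\le 9$. Indeed, $-K_X$ is nef, hence effective by Riemann–Roch. It is positive on all curves, so $K_X^2>0$ and Nakai's criterion applies.

**(F2) Extremal contractions** ([Ko, §III.2]; see also [Ta]). Let $T/W$ be a rank 2 fibration. The cone generated by the curves in its fibres has two extremal rays, and both can be contracted. Each contraction is either the blow-up of a closed point of a smooth surface or, only when $W$ is a point, a conic bundle. Thus $T/W$ dominates exactly two vertices of $\Gamma$, one for each ray.

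To a vertex $v=X/B$ we attach the nef class

$$h_v=\begin{cases}-K_X/K_X^2&\text{if $B$ is a point,}\\ F/2&\text{if $B=\mathbb P^1$, where $F$ is the fibre over a rational point.}\end{cases}$$

Then $K_Z\cdot h_v=-1$ for all $Z\ge X$, and $h_{gP}=g\ell/3$. Let $v,v'$ be the two vertices dominated by $T/W$.

- If $W=\mathbb P^1$, then $v$ and $v'$ arise by contracting two distinct curves lying in fibres. Both have base $W$, so $h_v=h_{v'}$.
- If $W$ is a point, then $\rho(T)=2$. The nonzero nef class $h_{v'}$ vanishes on the ray of $v'$, so it is positive on the ray of $v$.

**(F3) The Bertini involution** [De]. Let $S$ be the blow-up of a general point $p$ of degree 8. Then $\rho(S)=2$ and $K_S^2=1$. The involution $b_p$ is the deck transformation of the double cover defined by $|-2K_S|$. It is an automorphism of $S$ that fixes $K_S$ and acts as $-1$ on $K_S^\perp$. Therefore

$$b_p\ell=-\ell-6K_S=17\ell-6E_p. \tag{3}$$

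In particular, $S/\mathrm{pt}$ is a rank 2 fibration, and the two vertices it dominates are $P$ and $b_pP$. We call the $G$-translates of the edges $\{P,b_pP\}$ *Bertini edges*. Each has the form $f\{P,bP\}$ with $f\in G$ and $b\in\mathcal B$.

## 3. Bertini edges are bridges

**Lemma 1 (Noether–Fano).** *Let $X$ and $T$ be models, $D$ a nef class on $T$, and $\mu>0$. If $D_X+\mu K_X$ is nef and all multiplicities of $D$ over $X$ are at most $\mu$, then $T\ge X$.*

*Proof.* Choose $Z$ dominating $X$ and $T$ with $\rho(Z)$ minimal, and suppose $Z\neq T$. Let $Z\to Z'$ be the last blow-up in $Z\to T$, with exceptional curve $E$. Then $D\cdot E=0$ and $K_Z\cdot E<0$, so the left side of (2) is negative on $E$.

The right side of (2) is a nef class plus an effective divisor contracted by $Z\to X$. So $E$ is a component of that divisor, and $Z'\ge X$ by (F1). This contradicts minimality. ∎

**Proposition 2.** *Every Bertini edge is a bridge of $\Gamma$.*

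*Proof.* It suffices to treat $\{P,bP\}$ with $b=b_p$. Let $S$ be the blow-up of $p$, and put

$$w=\ell-b\ell\in N^1(S),\qquad U=\{v : h_v\cdot w>0\}.$$

By (3), $\ell\cdot w=-16$ and $b\ell\cdot w=16$. Thus $P\notin U$ and $bP\in U$. Since $w\ne0$ and $w\cdot K_S=0$, the orthogonal complement of $w$ in $N^1(S)$ is $\mathbb RK_S$. We show that $\{P,bP\}$ is the only edge between $U$ and its complement.

Let a rank 2 fibration $T/W$ dominate $v\in U$ and $v'\notin U$. Since $h_v\neq h_{v'}$, the base $W$ is a point and $\rho(T)=2$. Some convex combination $D$ of $h_v$ and $h_{v'}$ satisfies $D\cdot w=0$. This class is nef on $T$, and

$$D_S=-\mu K_S,\qquad\text{where } 3\mu=D\cdot \ell>0 .$$

Because $K_S^2=1$, formula (1) over $S$ gives

$$0\le D^2=\mu^2-\sum d_qm_q^2 .$$

So every multiplicity of $D$ over $S$ is at most $\mu$. As $D_S+\mu K_S=0$, Lemma 1 gives $T\ge S$. Both surfaces have Picard number 2, so $T=S$. By (F2), $\{v,v'\}=\{P,bP\}$. ∎

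In the hyperbolic space associated with Manin's space of classes, $w^\perp$ is the bisector of $\ell$ and $b\ell$. Such bisectors also appear in Lonjou's Voronoi tessellation [Lo].

## 4. Connectedness

**Proposition 3** (Iskovskikh, Corti). *The graph $\Gamma$ is connected.*

*Proof.* For a vertex $v=X/B$, put $\mu(v)=\ell\cdot h_v$. Let $n(v)$ be the number of points over $X$, infinitely near ones included, at which the multiplicity of $\ell$ exceeds $\mu(v)$. The number $9!\,\mu(v)$ is a positive integer. So it suffices to show that every $v\neq P$ has a neighbour with lexicographically smaller $(\mu,n)$.

Write $\mu=\mu(v)$. The class $\ell_X+\mu K_X$ is orthogonal to $h_v$. If $B$ is a point, then $\rho(X)=1$. Otherwise $\rho(X)=2$ and $h_v^2=0$. Hence, for some real $a$,

$$\ell_X+\mu K_X=ah_v,\qquad\text{with $a=0$ if $B$ is a point.} \tag{4}$$

*Case 1: $n(v)=0$.* If $a\ge0$, Lemma 1 gives $P\ge X$, which forces $v=P$. So $a<0$ and $B=\mathbb P^1$.

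The class $-\mu K_X=\ell_X-ah_v$ is positive on every curve not in a fibre. It is positive on the remaining curves by the definition of a fibration. Thus $X/\mathrm{pt}$ is a rank 2 fibration. It dominates $v$, whose ray is spanned by $h_v$, and another vertex $v'$. Intersecting (4) with $h_{v'}$ gives

$$\mu(v')-\mu=a\,h_v\cdot h_{v'}<0 .$$

*Case 2: $n(v)>0$.* Multiplicities do not increase on passing to infinitely near points. So $\ell$ has multiplicity $m>\mu$ at some closed point $q$ of $X$ itself. Let $T\to X$ be its blow-up, with exceptional curve $E$. Then

$$\ell_T+\mu K_T=ah_v-(m-\mu)E. \tag{5}$$

We check that $T/B$ is a rank 2 fibration. Let $C$ be a curve in a fibre. If $C=E$ or $C\cap E=\emptyset$, then clearly $K_T\cdot C<0$. Otherwise, since $ah_v\cdot C=0$, equation (5) gives

$$-\mu K_T\cdot C=\ell_T\cdot C+(m-\mu)E\cdot C>0 .$$

Let $v'$ be the other vertex dominated by $T/B$. If $B$ is a point, intersecting (5) with $h_{v'}$ gives

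$$\mu(v')-\mu=-(m-\mu)E\cdot h_{v'}<0 .$$

If $B=\mathbb P^1$, then $v'=X'/B$ and $\mu(v')=\mu$. The map $T\to X'$ blows up a point $q'$, with exceptional curve $E'\ne E$ lying in a fibre. Intersecting (5) with $E'$ gives

$$d_{q'}(m_{q'}-\mu)=-(m-\mu)E\cdot E'\le0 .$$

The points over $X$ are $q$ and the points over $T$. The points over $X'$ are $q'$ and the points over $T$. Hence $n(v')=n(v)-1$. ∎

## 5. Points of degree eight

As in [LZ], we find general points on a singular cubic. Using a cuspidal cubic and a normal basis removes all case distinctions.

**Lemma 4.** *If $k$ has a Galois extension of degree 8, then $\mathcal B\neq\emptyset$.*

*Proof.* Let $t_1,\dots,t_8$ be a normal basis of the extension. The points $p_i=(t_i,t_i^3)\in\mathbb A^2(\bar k)$ form one Galois orbit of size 8.

Suppose this orbit is not general. Then there is $f\in\bar k[x,y]$ defining a line through three of the $p_i$, a conic through six, or a cubic through all eight and singular at some $p_j$. Put $d=1,2,3$ respectively. The polynomial $f(t,t^3)$ is nonzero, because $y=x^3$ is an irreducible cubic that is smooth at every $p_i$.

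This polynomial has degree at most $3d$ and no term in $t^{3d-1}$. We know $3d$ of its roots, counting $t_j$ twice in the last case, so their sum is zero. Thus a sum of three or six distinct $t_i$ vanishes, or $t_j+\sum_it_i=0$. Each possibility contradicts the linear independence of the $t_i$ over $k$. ∎

The next fact is also used in [LZ]. We supply a proof.

**Lemma 5.** *A general point of degree 8 has trivial stabilizer in $A$.*

*Proof.* The stabilizer $H$ permutes the eight geometric points and commutes with the transitive Galois action. An element that fixes one point therefore fixes all eight. It is then the identity, since no three are collinear. So $H$ acts freely and $|H|$ divides 8.

If $H\neq1$, it contains an involution. In suitable coordinates over $\bar k$, this involution is $[-x:y:z]$, or $[x+z:y:z]$ in characteristic 2. It fixes four independent quadratic forms: $y^2$, $yz$, $z^2$, and respectively $x^2$ or $x(x+z)$.

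Choose three of the eight points, in distinct orbits of the involution. Some nonzero combination of the four forms vanishes at these points, and hence at their images. Six of the points then lie on a conic, a contradiction. ∎

## 6. Proof of the theorem

Lemma 4 gives $\mathcal B\ne\emptyset$.

**Generation.** Let $g\in G\smallsetminus A$. By Proposition 3 there is a path from $P$ to $gP$. Let $f_0P,\dots,f_rP$ be the successive planes on it, with $f_0=1$ and $f_r=g$. Each $f_{i-1}^{-1}f_i$ is an elementary generator. Hence $G=\langle G_e,\mathcal B\rangle$.

**A tree.** Collapse all the edges of $\Gamma$ that are not Bertini edges. By Propositions 2 and 3, the result is a tree $\mathcal T$, whose edges are the Bertini edges. The group $G$ acts on it. Let $o$ be the image of $P$.

We claim that $G_e$ fixes $o$. This is clear for $A$. Let $g$ be an elementary generator with $go\neq o$. A path from $P$ to $gP$ without interior planes must then contain a Bertini edge. Both ends of that edge are planes, so it is the whole path. Thus $\{P,gP\}=f\{P,bP\}$ for some $f\in G$ and $b\in\mathcal B$. Replacing $f$ by $fb$ if necessary, we have $fP=P$ and $gP=fbP$. So $g\in AbA$, which proves the claim.

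**No relations.** Consider the surjection $G_e*(\mathop{\ast}_{b\in\mathcal B}\langle b\rangle)\to G$. A nontrivial element of its kernel would give a relation

$$g_0b_1g_1\cdots b_ng_n=1,\qquad n\ge1,\quad g_i\in G_e,\quad b_i\in\mathcal B,$$

in which $g_i\neq1$ whenever $0<i<n$ and $b_i=b_{i+1}$.

Put $f_i=g_0b_1g_1\cdots b_ig_i$. In $\mathcal T$, the oriented edge $e_i=(f_{i-1}P,\,f_{i-1}b_iP)$ goes from $f_{i-1}o$ to $f_io$. Since $f_0o=o=f_no$, the edges $e_1,\dots,e_n$ form a closed walk. A closed walk of positive length in a tree backtracks, so some $e_{i+1}$ is the reverse of $e_i$:

$$f_iP=f_{i-1}b_iP,\qquad f_ib_{i+1}P=f_{i-1}P .$$

As $f_i=f_{i-1}b_ig_i$, these equalities say that $g_i\in A$ and $b_ig_i\in Ab_{i+1}$. Comparing base loci, we see that $g_i$ sends the base point of $b_{i+1}$ to that of $b_i$. The choice of $\mathcal B$ forces $b_i=b_{i+1}$, and Lemma 5 then forces $g_i=1$. This is a contradiction. Therefore

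$$G=G_e*\Big(\mathop{\ast}_{b\in\mathcal B}\langle b\rangle\Big). \tag{6}$$

**The four assertions.** Since $A\subset G_e$, normal forms in (6) give

$$G_b=A*\langle b\rangle,\qquad G_{\mathcal B}=A*\Big(\mathop{\ast}_{b\in\mathcal B}\langle b\rangle\Big).$$

This proves assertion 1. Assertion 4 follows from (6) by killing $G_e$ and by abelianizing.

By these descriptions of $G_b$ and $G_{\mathcal B}$, a homomorphism from either amalgam in assertions 2 and 3 amounts to a homomorphism from $G_e$ together with one from each $\langle b\rangle$. This is the universal property of (6), so both amalgams equal $G$. In an amalgam over $A$, distinct factors intersect in $A$ [Se, §I.1].

The edge stabilizers of either Bass–Serre tree are the conjugates of $A$. Choose $b\in\mathcal B$. An element acting trivially lies in $A\cap bAb$, which is trivial by (6). So both actions are faithful.

Finally, $G_b\neq A$ because $b$ has degree 17. The standard quadratic involution is an elementary generator, by its usual factorization into links

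$$\mathbb P^2\leftarrow\mathbb F_1\dashrightarrow\mathbb F_0\dashrightarrow\mathbb F_1\to\mathbb P^2 .$$

It has degree 2, so it lies neither in $A$ nor in any $AbA$. Hence $G_e\neq A$. ∎
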